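# Committees by Lottery: Bias Minimization and the Cover Time

Claude

*Autonomous unpublished manuscript*

## Abstract

In the voting model of Feldman et al. [2020], candidates and experts occupy points of a metric space. Each expert votes for the candidate whose quality minus distance from her is largest. A planner who sees only locations and votes wants a candidate within $\varepsilon$ of the best quality. For $m$ candidates in a fixed $d$-dimensional convex body, Cai and Xue [2023] proved that the smallest deterministic committee has size $\Theta(m/\varepsilon^d)$.

We show that a committee drawn by lottery need not grow with the number of candidates, and we identify what determines its size. Let $\tau$ be the least cover time of a reversible random walk with steps of length at most $\varepsilon$ on an $\varepsilon$-cover of the space. In every compact geodesic space with bounded doubling constant, $\Theta(\tau)$ independently drawn experts are necessary and sufficient for expected regret $\varepsilon$ against any number of candidates. Correlating the draws can save at most a factor $O((\log\log N)^2)$, where $N$ is the covering number.

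For convex bodies we determine the optimal size among all lotteries, as a function of both $m$ and $\varepsilon$. With $\bar m=\min\{m,\varepsilon^{-2}\}$, it is of order $\sqrt{\bar m}/\varepsilon$ for $d=1$, $\log^2\bar m/\varepsilon^2$ for $d=2$, and $\log\bar m/\varepsilon^d$ for $d\ge3$. Uniformly random experts attain all three bounds.

## 1 Introduction

People tend to overrate those who resemble them. Consider a foundation that awards a research prize. Its director cannot judge the nominees herself, so she appoints a jury. Every juror recognizes good work, but discounts work that is far from her own. The director must appoint the jury without knowing who will be nominated. How large must it be, and how should its votes be used?

Feldman et al. [2020] formalized this question. Experts and candidates are points of a metric space, and each candidate has a quality that is hidden from the planner. An expert subtracts from each quality her distance to the candidate and votes for the highest result. The planner then selects a candidate. Her *regret* is the best quality minus the selected quality.

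In $[0,1]^d$, Feldman et al. achieve regret $\varepsilon$ for $m$ candidates with $O((m/\varepsilon)^d)$ experts. Cai and Xue [2023] reduce this to $O(m/\varepsilon^d)$ and prove a matching lower bound for each fixed $d$. Their answer is discouraging, because the jury must be much larger than the pool of nominees. They avoid the dependence on $m$ by holding two rounds of voting, with $O(\varepsilon^{-2d})$ experts.

These results concern deterministic committees. Juries, however, are often chosen by lot. We ask how many experts are needed when the planner may do the same, and which property of the metric space determines that number.

### 1.1 Our Results

We measure the expected regret over the draw of the committee, in the worst case over candidates chosen independently of the draw. The independence is essential. Against candidates chosen after the draw, the deterministic lower bound applies.

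Our main result relates the committee size to a random walk. Consider reversible walks whose states form an $\varepsilon$-cover of the space $\Theta$ and whose steps have length at most $\varepsilon$. Let $\tau(\Theta,\varepsilon)$ be the infimum of their cover times, that is, the expected times to visit every state. For every compact geodesic space, with constants depending only on its doubling constant, we prove the following.

- $O(\tau(\Theta,\varepsilon))$ i.i.d. experts, each casting one vote, guarantee regret $\varepsilon$ for any number of candidates (Theorem 4.1).
- Every lottery with this guarantee that draws its experts independently needs $\Omega(\tau(\Theta,\varepsilon))$ of them, under any voting rule. For correlated draws, the bound holds up to a squared doubly logarithmic factor (Theorem 5.1).

We do not know whether this last factor can be removed in general. For convex bodies in any norm we remove it, and we also find the dependence on $m$ (Theorem 6.1). The optimal sizes are as follows, up to factors depending on the body and the norm.

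| | $d=1$ | $d=2$ | $d\ge3$ |
|---|---|---|---|
| Deterministic [Cai and Xue 2023] | $m/\varepsilon$ | $m/\varepsilon^2$ | $m/\varepsilon^d$ |
| Lottery, $m\le\varepsilon^{-2}$ | $\sqrt m/\varepsilon$ | $\log^2m/\varepsilon^2$ | $\log m/\varepsilon^d$ |
| Lottery, $m$ unbounded | $1/\varepsilon^2$ | $\log^2(1/\varepsilon)/\varepsilon^2$ | $\log(1/\varepsilon)/\varepsilon^d$ |

Both lottery rows are attained by sampling experts uniformly. On a convex body, therefore, no way of designing the committee improves on a plain lottery by more than a constant factor.

The upper bound comes from changing what the planner estimates. Earlier rules compare candidates along chains, and each link of a chain adds error. We estimate the function that gives, at each location, the value an expert there would assign to her favorite. Its maximum is the best quality, and each vote reveals its slope at one point. At a random point of a short path, the slope is an unbiased estimate of the increment along the path, however many candidates there are. We combine these estimates by solving an electrical network. The error is controlled by the maximum of the Gaussian free field, which also governs the cover time.

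The lower bound shows that votes need not reveal anything more. We hide an arbitrary function on a net in the qualities of many candidates, so that each vote can be simulated from a bounded number of coin flips. The biases of the coins are differences of the function between nearby points.

## 2 Related Work

The closest works are Feldman et al. [2020] and Cai and Xue [2023], described above. Randomness is also known to help in metric distortion [Charikar et al. 2024], and randomly drawn panels are studied by Meir et al. [2021] and Caragiannis et al. [2024]. There the objective is an average over a population, which a sample estimates directly. Here the objective is a hidden quality, and the sample serves to cancel the voters' biases.

We use several ideas from other areas. Recovering a value function from choices is the envelope theorem [Milgrom and Segal 2002]. Estimating the resulting integral at a random point is used to compute payments by Babaioff et al. [2015]. Laplacian least squares and effective resistance are familiar in ranking from pairwise comparisons [Jiang et al. 2011; Hendrickx et al. 2019]. The equivalence between cover times and Gaussian free fields is due to Ding, Lee and Peres [2012]. Our doubly logarithmic factor has the same origin as the one in Kahn et al. [2000].

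## 3 Preliminaries

### 3.1 Model

Throughout, $(\Theta,\rho)$ is a compact metric space with more than one point. It is *geodesic*: any two points are joined by a path whose length is their distance. It is *$\lambda$-doubling* if every ball can be covered by $\lambda$ balls of half the radius. A convex body in a $d$-dimensional normed space is geodesic and $5^d$-doubling. Balls $B(x,r)$ are closed, and logarithms are natural.

An *instance* consists of finitely many candidates, with locations $c_j\in\Theta$ and qualities $q_j\in\mathbb R$. An expert at $e$ votes for a candidate maximizing $q_j-\rho(e,c_j)$. Our upper bounds allow arbitrary tie-breaking. Our lower bounds hold even if ties always go to the lowest index.

**Definition 3.1.** A *lottery of size $n\ge1$* consists of a random seed $\omega$, expert locations $e_1(\omega),\dots,e_n(\omega)$, and a voting rule. The seed is independent of the instance. The rule maps $\omega$, the candidate locations and the votes to a candidate $\hat\jmath$. The lottery *guarantees regret $\varepsilon$ for $m$ candidates* if
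$$\mathbb E\big[\max_jq_j-q_{\hat\jmath}\big]\le\varepsilon$$
on every instance with at most $m$ candidates. We allow $m=\infty$, meaning all finite instances. The lottery is *independent* if $e_1,\dots,e_n$ are independent, not necessarily with the same distribution.

### 3.2 The Envelope

The *envelope* of an instance is
$$u(y)=\max_j\,\{q_j-\rho(y,c_j)\}.$$
It is $1$-Lipschitz, and its maximum is $\max_jq_j$, attained at the location of a best candidate. An expert at $y$ votes for a candidate of quality at least $u(y)$.

**Lemma 3.2.** *Let $\gamma:[0,1]\to\Theta$ be Lipschitz. For almost every $t$, every candidate $j$ for whom an expert at $\gamma(t)$ may vote satisfies*
$$(u\circ\gamma)'(t)=-\tfrac{d}{dt}\rho(\gamma(t),c_j).$$
*If $\Theta$ is a convex body in a normed space, then likewise $\nabla u(y)=-\nabla_y\|y-c_j\|$ for almost every $y$ and every possible vote $j$ at $y$.*

*Proof.* The finitely many Lipschitz functions involved are differentiable almost everywhere. The function $u-q_j+\rho(\cdot,c_j)$ is nonnegative and vanishes wherever $j$ is a possible vote. Its derivative at such a point is therefore zero. ∎

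### 3.3 Covers, Networks and Cover Times

A set is an *$r$-cover* if every point of $\Theta$ is within $r$ of it. The least size of an $r$-cover is $N(\Theta,r)$. An *$r$-net* is a maximal set with pairwise distances at least $r$. Every $r$-net is an $r$-cover. Following geodesics shows that joining its points at distance at most $3r$ gives a connected graph.

**Definition 3.3.** An *$r$-network* $G=(X,w)$ is a finite connected graph with at least two vertices and positive edge weights. Its vertex set $X$ is an $r$-cover of $\Theta$, and its edges join points at distance at most $r$. Its random walk chooses incident edges with probability proportional to their weights. The *cover time* $t_{\rm cov}(G)$ is the expected time to visit all vertices from the worst starting vertex. We set
$$\tau(\Theta,r)=\inf\{t_{\rm cov}(G):G\text{ is an }r\text{-network}\}.$$

The function $\tau(\Theta,\cdot)$ is nonincreasing. The next lemma, proved in Appendix B, lets us change $r$ by constant factors.

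**Lemma 3.4.** *If $\Theta$ is $\lambda$-doubling, then $\tau(\Theta,r/2)\le C_\lambda\,\tau(\Theta,r)$ for all $r>0$.*

Orient the edges of a network arbitrarily. For an edge $\ell$ from $x$ to $z$, put $b_\ell=\mathbf 1_z-\mathbf 1_x\in\mathbb R^X$. We use the following notation.

- $W=\sum_\ell w_\ell$ is the total weight, and $w_x$ is the weighted degree of $x$.
- $L=\sum_\ell w_\ell b_\ell b_\ell^{\mathsf T}$ is the Laplacian, $L^+$ is its pseudoinverse, and $\mathcal E(f)=f^{\mathsf T}Lf$ is the energy of $f$.
- $R(x,z)=\max_f(f_x-f_z)^2/\mathcal E(f)$, over nonconstant $f$, is the effective resistance.
- $\eta\sim\mathcal N(0,L^+)$ is the *Gaussian free field*, and $M=\mathbb E\max_x\eta_x$.
- $\operatorname{osc}f=\max f-\min f$.

We have $\sum_x\eta_x=0$ and $\mathbb E(\eta_x-\eta_z)^2=R(x,z)$. Multiplying all weights by $a$ divides $M^2$ by $a$. Taking $f=\mathbf 1_x$, and using $M\ge\mathbb E\max\{\eta_x,\eta_z\}$, gives
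$$1/w_x\le R(x,z)\le2\pi M^2\qquad(x\ne z).\tag{1}$$

We need four known results. The first two are standard facts about electrical networks; see Lyons and Peres [2016].

**(F1) Maximum principle.** The potential $v=L^+(\mathbf 1_x-\mathbf 1_z)$ satisfies $\operatorname{osc}v=\mathcal E(v)=R(x,z)$.

**(F2) Network reduction and Foster's theorem.** Let $Y\subseteq X$ with $|Y|\ge2$. Let $f_y(x)$ be the probability that the walk from $x$ first meets $Y$ at $y$. There is a weighted graph on $Y$ with the same effective resistances in which $y$ has weighted degree $\mathcal E(f_y)$. Its weights $\tilde w$ satisfy $\sum_{\{y,z\}}\tilde w_{yz}R(y,z)=|Y|-1$.

**(F3) Majorizing measures** [Talagrand 1987, 2005]. There are maps $p_k:X\to X$, $k\ge0$, such that $p_0$ is constant, $p_k$ takes at most $2^{2^k}$ values, $p_k$ is the identity for large $k$, and
$$\sum_{k\ge1}2^{k/2}\sqrt{R(p_k(x),p_{k-1}(x))}\le CM\qquad\text{for all }x.$$

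**(F4) Cover times** [Ding, Lee and Peres 2012, Theorem 1.9, with the majorizing measure theorem]. Every network satisfies $t_{\rm cov}(G)\asymp WM^2$.

The constants in (F3) and (F4) are absolute. We also use the Bernstein, Dudley, Gaussian Poincaré and Sudakov–Fernique inequalities; see Boucheron et al. [2013].

## 4 General Upper Bound

**Theorem 4.1.** *There is an absolute constant $C$ with the following property. For every $r$-network $G$ on $\Theta$ and every $n\ge C\,t_{\rm cov}(G)$, there is a lottery with $n$ i.i.d. experts that guarantees regret $Cr$ for any number of candidates. Its regret exceeds $Crt$ with probability at most $Ce^{-t}$.*

*In particular, if $\Theta$ is $\lambda$-doubling, then $O_\lambda(\tau(\Theta,\varepsilon))$ i.i.d. experts guarantee regret $\varepsilon$ for any number of candidates.*

Each expert is placed at a random point of a random edge of $G$. Her vote gives a bounded, unbiased estimate of the change in the envelope along that edge. The rule reconstructs the envelope from these estimates and defers to the expert who appears to stand highest on it.

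Placing experts along the edges of a graph on a cover is an idea of Cai and Xue [2023], who use evenly spaced experts on a spanning tree. Random positions let the errors along a path cancel. Keeping the cycles of the graph also lets us average over many paths.

### 4.1 Proof of Theorem 4.1

**Construction 4.2.** Rescale the weights of $G$ so that $W=n$. For each edge $\ell$, fix a constant-speed geodesic $\gamma_\ell:[0,1]\to\Theta$ from its tail to its head. Independently for each $i\in[n]$, draw an edge $\ell_i$ with $\Pr[\ell_i=\ell]=w_\ell/n$, and draw $t_i$ uniformly from $[0,1]$. Place expert $i$ at $e_i=\gamma_{\ell_i}(t_i)$, and let $x_i$ be the tail of $\ell_i$.

**Algorithm 1 (Envelope Voting Rule).**

1. If expert $i$ votes for $j$, let $Y_i=-\frac{d}{dt}\rho(\gamma_{\ell_i}(t),c_j)$ at $t=t_i$. Set $Y_i=0$ if the derivative does not exist.
2. Compute $\hat u=L^+\sum_iY_ib_{\ell_i}$.
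3. Return the vote of an expert $i$ who maximizes $\hat u(x_i)$.

The analysis rests on a concentration bound that we will use again for the lower bound.

**Lemma 4.3.** *Suppose $M\le1$. Let $S_i=\sum_\ell a_{i\ell}b_\ell$, where the random vectors $(a_{i\ell})_\ell$, $i\in[n]$, are independent. Suppose that*
$$\sum_\ell|a_{i\ell}|\le D\ \text{ for every }i,\qquad\sum_i\mathbb E|a_{i\ell}|\le Dw_\ell\ \text{ for every }\ell.$$
*Then $Z=L^+\sum_i(S_i-\mathbb ES_i)$ satisfies $\Pr[\operatorname{osc}Z>CDt]\le Ce^{-t}$ and $\mathbb E\operatorname{osc}Z\le CD$, for an absolute constant $C$.*

*Proof.* Fix $x\ne z$. Write $R=R(x,z)$ and $v=L^+(\mathbf 1_x-\mathbf 1_z)$, so that $Z_x-Z_z=\sum_iv\cdot(S_i-\mathbb ES_i)$. By (F1), $|v\cdot S_i|\le DR$. By Cauchy–Schwarz,
$$\sum_i\mathbb E(v\cdot S_i)^2\le D\sum_{i,\ell}\mathbb E|a_{i\ell}|\,(v\cdot b_\ell)^2\le D^2\mathcal E(v)=D^2R.$$
Bernstein's inequality gives
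$$\Pr\big[|Z_x-Z_z|>2D(\sqrt{sR}+sR)\big]\le2e^{-s}.$$

Let $t\ge3$, and take the maps from (F3). For each $k\ge1$, apply this bound with $s=t2^k$ to the at most $2^{2^{k+1}}$ pairs $(p_k(x),p_{k-1}(x))$. The total failure probability is $O(e^{-t})$.

Put $\sigma_k(x)=2^{k/2}\sqrt{R(p_k(x),p_{k-1}(x))}$. Then $\sum_k\sigma_k(x)=O(1)$, and hence $\sum_k\sigma_k(x)^2=O(1)$. If no bound fails, every $x$ satisfies
$$|Z_x-Z_{p_0(x)}|\le2D\sum_k\big(\sqrt t\,\sigma_k(x)+t\,\sigma_k(x)^2\big)=O(Dt).$$
This proves the tail bound. Integrating it bounds the expectation. ∎

*Proof of Theorem 4.1.* The product $WM^2$ is invariant under rescaling. By (F4), the rescaled network therefore has $M\le1$ if $C$ is large enough.

Identify $u$ with its restriction to $X$. We have $|Y_i|\le r$, and Lemma 3.2 gives $\mathbb E[Y_i\mid\ell_i=\ell]=b_\ell\cdot u$. Thus $\mathbb E\hat u=L^+Lu$, which differs from $u$ by a constant. Lemma 4.3 applies to $S_i=Y_ib_{\ell_i}$ with $D=r$, and gives
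$$\Pr[\operatorname{osc}(\hat u-u)>Crt]\le Ce^{-t}.\tag{2}$$

Let $x^*\in X$ be within $r$ of a best candidate. Let $J$ be the graph distance from $x^*$ to the nearest endpoint of a sampled edge. If $J>k$ is possible, then the graph ball of radius $k$ around $x^*$ has at least $k+1$ vertices. By (1), the edges meeting this ball have total weight at least $(k+1)/(4\pi)$. Hence
$$\Pr[J>k]\le e^{-(k+1)/(4\pi)}.\tag{3}$$

Some expert $i$ has $u(x_i)\ge\max_jq_j-(J+2)r$. The expert $i'$ chosen by the rule has $u(x_{i'})\ge u(x_i)-\operatorname{osc}(\hat u-u)$. Her vote has quality at least $u(e_{i'})\ge u(x_{i'})-r$. The regret is therefore at most
$$(J+3)r+\operatorname{osc}(\hat u-u).$$
Together with (2) and (3), this proves the first part. For the second, take $r=\varepsilon/C$ and apply Lemma 3.4. ∎

## 5 General Lower Bound

**Theorem 5.1.** *Let $\Theta$ be $\lambda$-doubling, and suppose that a lottery of size $n$ guarantees regret $\varepsilon$ for any number of candidates. There is $c_\lambda>0$, depending only on $\lambda$, such that:*

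*(a) if the lottery is independent, then $n\ge c_\lambda\,\tau(\Theta,\varepsilon)$;*

*(b) in all cases, $n\ge c_\lambda\,\tau(\Theta,\varepsilon)\big/\big(\log\log(N(\Theta,\varepsilon)+2)\big)^2$.*

We turn the lottery into a network, weighting each edge by the expected number of experts near it. This network has total weight $O(n)$, so by (F4) it suffices to show that its free field has a small maximum. If the maximum were large, the adversary could use a small multiple of the field as a profile of qualities. The votes would then be too noisy to locate its high points.

The lower bounds of Feldman et al. [2020] and Cai and Xue [2023] construct two instances with identical votes, using the positions of the experts. Our adversary does not know those positions. The main step is to construct random qualities that limit the information in every vote, even when the experts are tightly clustered or highly correlated.

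### 5.1 Proof of Theorem 5.1

In this section, implied constants depend only on $\lambda$. Fix a lottery, and let
$$\nu(E)=\mathbb E\,|\{i:e_i\in E\}|.$$
Fix $r>0$ and an $r$-net $X$. Call distinct $x,z\in X$ *adjacent*, written $x\sim z$, if $\rho(x,z)\le4r$. Let $\Delta=\Delta(\lambda)$ be an integer with $|X\cap B(y,4r)|\le\Delta$ for all $y\in\Theta$.

**Definition 5.2 (Coin game).** A vector $g\in[-\frac14,\frac14]^X$ is hidden. The player draws the seed $\omega$ of the lottery. For each expert $i$ and each ordered pair $x\sim z$ with $\rho(e_i,x)\le2r$, she observes $40\Delta$ independent $\pm1$ coins with mean $g_z-g_x$. She then names $\hat z\in X$, possibly at random, and loses $\max g-g_{\hat z}$.

#### Votes can be simulated by coins

The next lemma also counts the candidates it uses, which will be needed for convex bodies.

**Lemma 5.3.** *For every $\beta\in(0,1)$ there is $C_1=C_1(\lambda,\beta)$ with the following property. Let $\varnothing\ne A\subseteq X$ and $U=\{y:\rho(y,A)\le7r\}$. Suppose the lottery guarantees regret $\varepsilon$ for*
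$$m\ge\big(2|A|(1+\nu(U))\big)^{C_1}$$
*candidates. Then one strategy in the coin game has expected loss at most $12\Delta^2\varepsilon/r+\beta$ for every $g$ that vanishes outside $A$.*

*Proof.* Rescale distances and qualities so that $r=1$. Set
$$\alpha=\frac1{12\Delta^2},\qquad\delta=\frac{\beta}{8\Delta(1+\nu(U))},\qquad T=\Big\lceil\frac{2\Delta^3|A|}{\beta\delta^2}\Big\rceil.$$
Note that $1/T\le\delta\le1/8$.

*Step 1: Interpolation.* For $z\in X$ define
$$\psi_z(y)=\big(1+\rho(y,X)-\rho(y,z)\big)_+,\qquad\varphi_z=\psi_z\Big/\sum_{z'}\psi_{z'}.$$
Each $\psi_z$ is $2$-Lipschitz and vanishes outside $B(z,2)$. Their sum is at least $1$ and is $4\Delta$-Lipschitz. So the $\varphi_z$ are $6\Delta$-Lipschitz and sum to $1$. Also $\varphi_z(z)=1$, because $X$ is $1$-separated.

The function $h=\sum_zg_z\varphi_z$ therefore agrees with $g$ on $X$, is $3\Delta^2$-Lipschitz, and satisfies $|h|\le1/4$.

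Order $X$, and draw $s$ uniformly from $[1,2]$. Assign each $y\in\Theta$ to the *tile* of the first $x\in X$ with $\rho(x,y)\le s$. On the tile of $x$,
$$h(y)=g_x+\sum_{z\sim x}(g_z-g_x)\varphi_z(y).\tag{4}$$

*Step 2: The instance.* We replace each linear function of $\varphi_z$ in (4) by a random walk with the same drift.

Call an ordered pair $x\sim z$ *active* if $x\in A$ or $z\in A$. For each active pair, draw $T$ independent signs with mean $g_z-g_x$. Let $V_{xz}:[0,1]\to\mathbb R$ be the continuous function with $V_{xz}(0)=0$ whose slope on $[(k-1)/T,k/T]$ is the $k$-th sign. For inactive pairs put $V_{xz}=0$. On the tile of $x$ define
$$F(y)=g_x+\sum_{z\sim x}V_{xz}(\varphi_z(y)).$$
Then $\alpha F$ is $\frac12$-Lipschitz on each tile. Moreover, $F(y)=0$ whenever $\rho(y,A)>6$.

Place candidates at a maximal $(1/T)$-separated subset of $U$ containing $X\cap U$. Give the candidate at $c$ the quality $q(c)=\alpha F(c)$. By doubling, there are at most $|A|\,(O(T))^{\log_2\lambda}$ candidates, which is at most $m$ for a suitable $C_1$. Their locations do not depend on $g$, and the instance is independent of $\omega$.

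Call the outcome *good* if both of the following hold:

1. $|F-h|\le\delta$ everywhere.
2. For every expert $e_i\in U$, the ball $B(e_i,4\delta)$ lies in one tile.

By Kolmogorov's maximal inequality, an active pair has $\sup_t|V_{xz}(t)-t(g_z-g_x)|>\delta/\Delta$ with probability at most $\Delta^2/(T\delta^2)$. There are at most $2\Delta|A|$ active pairs. If none of them deviates this much, condition 1 holds.

Condition 2 can fail at $e_i$ only if $|\rho(e_i,x)-s|\le4\delta$ for some $x\in X$. Given $\omega$, this has probability at most $8\delta\Delta$. Hence
$$\Pr[\text{not good}]\le\frac{2\Delta^3|A|}{T\delta^2}+8\delta\Delta\,\nu(U).\tag{5}$$
In Steps 3 and 4 we assume that the outcome is good.

*Step 3: Experts outside $U$ reveal nothing.* Let $e\notin U$, and let $c$ be a candidate with $\rho(c,A)\le6$. A geodesic from $c$ to $e$ contains a point $y$ with $\rho(y,A)=7$. Some candidate $c'$ is within $1/T$ of $y$. It has quality $0$ and satisfies
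$$\rho(e,c')\le\rho(e,c)-1+1/T.$$
Since $|q(c)|<1/2$, the expert strictly prefers $c'$ to $c$. She therefore votes for the nearest candidate among those at distance more than $6$ from $A$, with ties broken by index. This vote is determined by the locations.

*Step 4: Experts in $U$ depend on few signs.* Let $e\in U$ be an expert in the tile of $x$. Let $c_0$ be a candidate within $1/T$ of her, and let $c$ be any of her favorites. Then
$$\rho(e,c)\le1/T+q(c)-q(c_0).\tag{6}$$
By condition 1 and the Lipschitz bound on $h$,
$$q(c)-q(c_0)\le2\alpha\delta+\tfrac14\big(\rho(e,c)+1/T\big).$$
With (6) this gives $\rho(e,c)\le4\delta$. By condition 2, $c$ and $c_0$ lie in the tile of $x$. Hence $q(c)-q(c_0)\le\frac12(\rho(e,c)+1/T)$, and (6) improves to $\rho(e,c)\le3/T$.

Her vote is thus the lowest-index maximizer, among candidates $c\in B(e,3/T)$, of
$$\alpha\sum_{z\sim x}\big[V_{xz}(\varphi_z(c))-V_{xz}(\varphi_z(e))\big]-\rho(e,c).\tag{7}$$
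For these candidates, $|\varphi_z(c)-\varphi_z(e)|\le18\Delta/T$. So (7) involves at most $40\Delta$ signs for each $z\sim x$. The indices of these signs depend only on $e$ and $s$.

*Step 5: The strategy.* On every outcome, good or not, define *simulated votes* by the descriptions in Steps 3 and 4. The player can generate them with the correct joint distribution. She draws $s$, lists the distinct signs that are needed, and uses a different observed coin of the same ordered pair for each. By Step 4 she has enough coins.

She applies the voting rule to the simulated votes, extending it arbitrarily to infeasible profiles, and obtains a candidate at $\hat c$. She then names $\hat z=z$ with probability $\varphi_z(\hat c)$. Her expected loss is $\mathbb E[\max g-h(\hat c)]$.

The maximum of $g$ is attained in $X\cap U$, either in $A$ or at a neighbor of $A$, and hence at a candidate. On a good outcome the simulated votes are the true votes, so
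$$\max g-h(\hat c)\le\big(\max q-q(\hat c)\big)/\alpha+2\delta.$$
On other outcomes the left side is at most $1/2$. Regret is nonnegative and has expectation at most $\varepsilon$. By (5), the expected loss is at most
$$\frac\varepsilon\alpha+2\delta+4\delta\Delta\,\nu(U)+\frac{\Delta^3|A|}{T\delta^2}\le12\Delta^2\varepsilon+\beta.\qquad∎$$

#### The lottery defines a network

Let $\beta\le1/80$ be a constant to be chosen below, and take $r=12\Delta^2\varepsilon/\beta$. Lemma 5.3 with $A=X$ gives a strategy with expected loss at most $2\beta$ for every $g\in[-\frac14,\frac14]^X$.

If $|X|=1$, then $\tau(\Theta,4r)=1$ and the theorem follows from Lemma 3.4. Otherwise, give adjacent points the weight
$$w_{xz}=\nu(B(x,2r))+\nu(B(z,2r))+n/|X|.$$
This is a $4r$-network with $W\le2\Delta^2n$. The expected number of coins observed on an edge $\ell$ is at most $40\Delta w_\ell$. By Lemma 3.4 and (F4),
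$$\tau(\Theta,\varepsilon)\lesssim\tau(\Theta,4r)\lesssim nM^2.\tag{8}$$
It remains to bound $M$.

#### Independent lotteries cannot find the top of a free field

The following argument correlates the player's output with the score of her observations, as in the score attack of Cai, Wang and Zhang [2023].

*Proof of Theorem 5.1(a).* By (8), it suffices to show that $M\le1$. Suppose not, and increase all weights by a common factor until $M=1$. The bound on the expected number of coins remains valid.

Let $g=\theta\eta$ for a small constant $\theta>0$, so that $\mathbb E\max g=\theta$. This vector may leave $[-\frac14,\frac14]^X$, so we extend the game. Give the coins mean $\kappa(g_z-g_x)$, where $\kappa$ is smooth, $\kappa(t)=t$ for $|t|\le\frac12$, $|\kappa|\le\frac34$ and $|\kappa'|\le1$. Keep the same strategy.

Since $\max\eta\ge(\eta_x)_+$, we have $\operatorname{Var}\eta_x\le2\pi$ for every $x$. Also $\mathbb E\|\eta\|_\infty\le2$. The Gaussian Poincaré inequality gives $\mathbb E\|\eta\|_\infty^2\le4+2\pi<11$. When $\|g\|_\infty>\frac14$, the loss is at most $2\|g\|_\infty\le8\|g\|_\infty^2$. Therefore
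$$\theta-\mathbb Eg_{\hat z}\le2\beta+88\theta^2.\tag{9}$$

Let $S$ be the gradient in $g$ of the log-likelihood of the coins. A coin $\xi$ for the pair $(x,z)$ contributes
$$\frac{\xi\,\kappa'(g_z-g_x)}{1+\xi\,\kappa(g_z-g_x)}\,(\mathbf 1_z-\mathbf 1_x).$$
The coefficient has mean zero and absolute value at most $4$.

Write $S=\sum_iS_i$, where $S_i$ collects the at most $40\Delta^3$ coins of expert $i$. Given $g$, these contributions are independent, because the experts are. They satisfy the hypotheses of Lemma 4.3 with $D=160\Delta^3$. The coordinates of $L^+S$ sum to zero, so
$$\mathbb E\max_z(L^+S)_z\le\mathbb E\operatorname{osc}(L^+S)\le C\Delta^3.$$

Let $P_z(g)=\Pr[\hat z=z\mid g]$. Differentiating the likelihood gives $\nabla P_z(g)=\mathbb E[\mathbf 1\{\hat z=z\}S\mid g]$, which is bounded. Gaussian integration by parts now yields
$$\mathbb Eg_{\hat z}=\sum_z\mathbb E[g_zP_z(g)]=\theta^2\sum_z\mathbb E\,(L^+\nabla P_z(g))_z=\theta^2\,\mathbb E(L^+S)_{\hat z}\le C\Delta^3\theta^2.$$
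By (9), $\theta\le2\beta+(88+C\Delta^3)\theta^2$. Choose $\theta=\frac12(88+C\Delta^3)^{-1}$ and $\beta=\theta/8$. This is a contradiction. ∎

#### No lottery can find a peak of low energy

For correlated lotteries we hide one of several peaks. Define
$$\mathcal D(f)=\sum_{x\in X}\nu(B(x,2r))\sum_{z\sim x}(f_z-f_x)^2.$$

**Lemma 5.4.** *Let $K\ge2$. Let $f_1,\dots,f_K:X\to[0,1]$ each have maximum $1$, with $\sum_kf_k\le1$. If a strategy has expected loss at most $1/40$ on each $g=f_k/4$, then*
$$\frac1K\sum_k\mathcal D(f_k)\ge\frac{\log K}{7\Delta}.$$

*Proof.* Choose $k$ uniformly and play with $g=f_k/4$. Given $\hat z$, guess $k'$ with probability $f_{k'}(\hat z)$, assigning any remaining probability arbitrarily. The guess is correct with probability at least $\mathbb Ef_k(\hat z)\ge0.9$. By Fano's inequality, the mutual information between $k$ and the observations is at least $0.9\log K-0.33\ge0.4\log K$.

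This information is at most the average Kullback–Leibler divergence from the game with $g=0$. The seed has the same law in both games. A coin with mean $a$ has divergence at most $a^2$ from a fair coin. So the divergence for $g=f_k/4$ is at most $40\Delta\,\mathcal D(f_k)/16$. Comparing the two bounds proves the lemma. ∎

*Proof of Theorem 5.1(b).* Let $Y\subseteq X$ have at least two points, with pairwise resistances at least $t^2$. The functions $f_y$ of (F2) satisfy the hypotheses of Lemma 5.4. Since $\mathcal D\le\mathcal E$, Foster's theorem gives
$$\sum_{y\in Y}\mathcal D(f_y)\le\sum_{y\in Y}\mathcal E(f_y)=2\sum_{\{y,z\}}\tilde w_{yz}\le\frac{2|Y|}{t^2}.$$
Thus $\log|Y|\le14\Delta/t^2$.

It follows that $(X,\sqrt R)$ has diameter $O(1)$, and that its covering number at radius $t$ is at most $\min\{|X|,e^{14\Delta/t^2}\}$. By Dudley's inequality,
$$M\lesssim\int_0^{O(1)}\min\big\{\sqrt{\log|X|},\,1/t\big\}\,dt\lesssim\log\log(|X|+2).$$
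Finally, $|X|\le N(\Theta,\varepsilon)$ because $r>2\varepsilon$. Now apply (8). ∎

## 6 Convex Bodies and Longer Ballots

### 6.1 Convex Bodies

In the setting of earlier work, we obtain matching bounds for all lotteries and for every sufficiently large number of candidates.

**Theorem 6.1.** *Let $\Theta\subset\mathbb R^d$ be compact and convex with nonempty interior, and let $\rho$ be induced by any norm. There are $m_0,\varepsilon_0>0$ such that the following holds for $m_0\le m\le\infty$ and $0<\varepsilon\le\varepsilon_0$. Put $\bar m=\min\{m,\varepsilon^{-2}\}$. The least size of a lottery that guarantees regret $\varepsilon$ for $m$ candidates is of order*
$$n_d(m,\varepsilon)=\begin{cases}\varepsilon^{-1}\sqrt{\bar m},&d=1,\\ \varepsilon^{-2}\log^2\bar m,&d=2,\\ \varepsilon^{-d}\log\bar m,&d\ge3.\end{cases}$$
*The upper bound is attained by i.i.d. uniform experts. The lower bound allows arbitrary correlations. All constants depend only on $\Theta$ and the norm.*

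For $m=\infty$, these are the familiar orders of the cover time of a $d$-dimensional grid of side $1/\varepsilon$.

We outline the proof here and give it in full in Appendix A. Having few candidates helps the planner in two ways. She needs the envelope at no more than $m$ points. In addition, the envelope is a difference of two convex $m$-Lipschitz functions, which limits how much its gradient can vary. Half of the committee can then predict most of the gradient, and the other half corrects the prediction. For the lower bound with $d\ge2$, we hide a peak at one of $\bar m^{\Omega(1)}$ sites and use the candidate count in Lemma 5.3.

### 6.2 Longer Ballots

Cai and Xue [2023] show that asking each expert to rank her top $k$ candidates shrinks the optimal deterministic committee by a factor of order $k$. Lotteries gain much less.

**Corollary 6.2.** *Suppose that each expert ranks her top $k$ candidates. Then Theorem 5.1 holds with the same constants, and the lower bound of Theorem 6.1 holds with $m$ replaced by $\lfloor m/k\rfloor$.*

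*Proof.* Replace each candidate by $k$ identical copies with consecutive indices. Each ranking then lists the copies of the expert's original vote in a fixed order. A lottery for rankings thus yields a lottery for single votes with the same committee and the same regret. ∎

In particular, on a convex body with unboundedly many candidates, rankings of any fixed length save at most a constant factor, independent of that length.

## References

- M. Babaioff, R. Kleinberg and A. Slivkins. 2015. Truthful mechanisms with implicit payment computation. *Journal of the ACM* 62.
- S. Boucheron, G. Lugosi and P. Massart. 2013. *Concentration Inequalities*. Oxford University Press.
- T. T. Cai, Y. Wang and L. Zhang. 2023. Score attack: a lower bound technique for optimal differentially private learning. arXiv preprint.
- Y. Cai and E. Xue. 2023. Nearly optimal committee selection for bias minimization. *EC*. arXiv:2306.11820.
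- I. Caragiannis, E. Micha and J. Peters. 2024. Can a few decide for many? The metric distortion of sortition. arXiv:2406.02400.
- M. Charikar, P. Ramakrishnan, K. Wang and H. Wu. 2024. Breaking the metric voting distortion barrier. *SODA*.
- J. Ding, J. R. Lee and Y. Peres. 2012. Cover times, blanket times, and majorizing measures. *Annals of Mathematics* 175. arXiv:1004.4371.
- M. Feldman, Y. Mansour, N. Nisan, S. Oren and M. Tennenholtz. 2020. Designing committees for mitigating biases. *AAAI*.
- J. M. Hendrickx, A. Olshevsky and V. Saligrama. 2019. Graph resistance and learning from pairwise comparisons. arXiv:1902.00141.
- X. Jiang, L.-H. Lim, Y. Yao and Y. Ye. 2011. Statistical ranking and combinatorial Hodge theory. *Mathematical Programming* 127.
- J. Kahn, J. H. Kim, L. Lovász and V. H. Vu. 2000. The cover time, the blanket time, and the Matthews bound. *FOCS*.
- R. Leluc, F. Portier, J. Segers and A. Zhuman. 2025. Speeding up Monte Carlo integration: control neighbors for optimal convergence. *Bernoulli* 31.
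- R. Lyons and Y. Peres. 2016. *Probability on Trees and Networks*. Cambridge University Press.
- R. Meir, F. Sandomirskiy and M. Tennenholtz. 2021. Representative committees of peers. *Journal of Artificial Intelligence Research* 71.
- P. Milgrom and I. Segal. 2002. Envelope theorems for arbitrary choice sets. *Econometrica* 70.
- M. Talagrand. 1987. Regularity of Gaussian processes. *Acta Mathematica* 159.
- M. Talagrand. 2005. *The Generic Chaining*. Springer.

## A Bounds in Euclidean Space

We prove Theorem 6.1. Implied constants depend only on $\Theta$ and the norm $\|\cdot\|$. We write $|\cdot|$ for the Euclidean norm, and extend $u$ to $\mathbb R^d$ by its defining formula.

### A.1 Upper Bound

Let $n=\lceil n_d(m,\varepsilon)\rceil$ and draw $2n$ uniform experts. We show that the expected regret is $O(\varepsilon)$. Rescaling $\varepsilon$ by a constant then proves the upper bound.

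By Lemma 3.2, the votes almost surely reveal $\nabla u$ at every expert. Let $v(y)$ be the gradient revealed by the nearest of the first $n$ experts to $y$, in Euclidean distance. Denote the other $n$ experts by $y_1,\dots,y_n$. We use $v$ as a nearest-neighbor control variate; compare Leluc et al. [2025].

Convexity gives
$$\operatorname{vol}\{z\in\Theta:|z-y|\le t\}\gtrsim t^d\tag{10}$$
for every $y\in\Theta$ and every $t$ up to the Euclidean diameter of $\Theta$.

**Lemma A.1.** *If there are at most $m<\infty$ candidates, then every Euclidean ball $B$ of radius $a\ge n^{-1/d}$ satisfies*
$$\mathbb E\int_{B\cap\Theta}|\nabla u-v|^2\lesssim m\,n^{-1/d}a^{d-1}.$$

*Proof.* Write
$$u(y)=\max_j\Big(q_j+\sum_{k\ne j}\|y-c_k\|\Big)-\sum_k\|y-c_k\|.$$
Both terms are convex and $O(m)$-Lipschitz.

Let $f$ be a smooth function with these two properties. Its Hessian has operator norm at most its trace. For $\zeta\in\mathbb R^d$, let $B'$ be the ball concentric with $B$ of radius $a+|\zeta|$. The divergence theorem gives
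$$\int_B|\nabla f(y+\zeta)-\nabla f(y)|\,dy\le|\zeta|\int_{B'}\operatorname{tr}\nabla^2f\lesssim m|\zeta|(a+|\zeta|)^{d-1}.$$
By mollification, the final bound holds without smoothness. It therefore holds for $u$.

By (10), the nearest of the first $n$ experts to $y$ has density $O(ne^{-cn|\zeta|^d})$ at $y+\zeta$, for a constant $c>0$. Since $\nabla u$ is bounded, the expectation in the lemma is at most a constant times
$$\int_{\mathbb R^d}ne^{-cn|\zeta|^d}\,m|\zeta|(a+|\zeta|)^{d-1}\,d\zeta\lesssim m\,n^{-1/d}a^{d-1}.\qquad∎$$

Let $Q$ be a maximal $\varepsilon$-separated subset of the candidate locations. Then $|Q|\le\min\{m,O(\varepsilon^{-d})\}$, so $\log(2|Q|)\lesssim\log\bar m$. We will construct an estimate $\hat u$ such that, for some constant $u_0$ depending on the instance,
$$\mathbb E\max_{x\in Q}|\hat u(x)-u(x)+u_0|\lesssim\varepsilon.\tag{11}$$

The rule maximizes $\hat u$ over $Q$ and returns the vote of the expert nearest to the maximizer. By (10) and a union bound,
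$$\mathbb E\max_{x\in Q}\min_i|x-y_i|\lesssim\big(\log(2|Q|)/n\big)^{1/d}\lesssim\varepsilon.$$
Also $\max_Qu\ge\max_jq_j-\varepsilon$. So (11) implies expected regret $O(\varepsilon)$.

**The case $d=1$.** After rescaling, $\Theta=[0,1]$. Define
$$\hat u(x)=\int_0^xv+\frac1n\sum_i(u'-v)(y_i)\,\mathbf 1\{y_i\le x\}.$$
Given $v$, its mean is $u(x)-u(0)$. Symmetrize with random signs, sort the $y_i$, and apply Doob's inequality to the partial sums. This gives
$$\mathbb E\max_{x\in Q}|\hat u(x)-u(x)+u(0)|\lesssim\Big(\frac1n\,\mathbb E\int_0^1|u'-v|^2\Big)^{1/2}\lesssim\min\Big\{\frac1{\sqrt n},\frac{\sqrt m}n\Big\}\le\varepsilon.$$
The second inequality uses Lemma A.1 and the bound $|u'-v|\le2$.

**The case $d\ge2$.** Let $Y$ be uniform on $\Theta$. We use a truncation of the kernel in Sobolev's classical integral representation:
$$\Gamma_x(y)=(y-x)\int_\varepsilon^1\mathbf 1\Big\{x+\frac{y-x}t\in\Theta\Big\}\,t^{-d-1}\,dt.$$
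The integrand vanishes unless $t\gtrsim|y-x|$, so
$$|\Gamma_x(y)|\lesssim(\varepsilon+|y-x|)^{1-d}.\tag{12}$$
Integrate the derivative of $u(x+t(Y-x))$ over $t\in[\varepsilon,1]$, and substitute $y=x+t(Y-x)$, which lies in $\Theta$. This gives
$$\mathbb E_Y[\Gamma_x(Y)\cdot\nabla u(Y)]=\mathbb Eu(Y)-\mathbb Eu(x+\varepsilon(Y-x))=\mathbb Eu(Y)-u(x)+O(\varepsilon).$$

Take $u_0=\mathbb Eu(Y)$ and define
$$\hat u(x)=-\mathbb E_Y[\Gamma_x(Y)\cdot v(Y)]-\frac1n\sum_i\Gamma_x(y_i)\cdot(\nabla u-v)(y_i).$$
Given $v$, its mean is $u(x)-u_0+O(\varepsilon)$. The summands are independent, are bounded by $O(\varepsilon^{1-d})$, and have second moment at most
$$\Lambda_x=\mathbb E_Y\big[|\Gamma_x(Y)|^2\,|\nabla u(Y)-v(Y)|^2\big].$$
By Bernstein's inequality, a union bound over $Q$ and Jensen's inequality, the left side of (11) is at most a constant times
$$\varepsilon+\Big(\frac{\log\bar m}n\,\mathbb E\max_{x\in Q}\Lambda_x\Big)^{1/2}+\frac{\varepsilon^{1-d}\log\bar m}n.\tag{13}$$
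The last term is $O(\varepsilon)$. If $d\ge3$, then (12) gives $\Lambda_x\lesssim\varepsilon^{2-d}$, and (11) follows.

If $d=2$, it suffices to show that $\mathbb E\max_{x\in Q}\Lambda_x\lesssim\log\bar m$. By (12), $\Lambda_x\lesssim\log(1/\varepsilon)$, which settles the case $m>\varepsilon^{-2}$.

Otherwise, split $\Lambda_x$ at $|y-x|=m^2\varepsilon$. The inner part is always $O(\log m)$. Divide the outer part into annuli of radii $a=2^km^2\varepsilon$, $k\ge0$. By Lemma A.1 and $n^{-1/2}\le\varepsilon$, its expectation is at most a constant times
$$\sum_aa^{-2}\cdot m\varepsilon a\lesssim1/m.$$
Summing the outer parts over the at most $m$ points of $Q$ contributes $O(1)$. Hence $\mathbb E\max_{x\in Q}\Lambda_x\lesssim\log m$, and (13) proves (11). ∎

### A.2 Lower Bound for $d\ge2$

Fix a lottery of size $n$ that guarantees regret $\varepsilon$ for $m$ candidates. Use the notation of Section 5, with $\beta=1/80$ and $r=960\Delta^2\varepsilon$.

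Let $K=\lfloor\bar m^{c_0}\rfloor$ for a small constant $c_0\le1/8$ chosen below. We take $m_0$ large and $\varepsilon_0$ small, so that $K\ge3$ and $K^2r$ is as small as needed. We may assume that
$$nr^d\le\log^2K,\tag{14}$$
since otherwise the bound already holds.

Put $H=K$ if $d=2$, and $H=2$ if $d\ge3$. Define a peak $\Phi:\mathbb R^d\to[0,1]$ by
$$\Phi(y)=\begin{cases}1,&\|y\|\le r,\\ 1-\dfrac{\log(\|y\|/r)}{\log H},&r\le\|y\|\le Hr,\\ 0,&\|y\|\ge Hr.\end{cases}$$
Let $\chi(y)=\sup_{\|z-y\|\le4r}|\Phi(z)-\Phi(y)|$. Then $\chi(y)\lesssim r/((r+\|y\|)\log H)$, and $\chi$ vanishes for $\|y\|>(H+4)r$. For both choices of $H$ it follows that
$$\int_{\mathbb R^d}\chi^2\lesssim r^d/\log H.\tag{15}$$

Fix a unit vector $\zeta$ and a closed ball $B_0$ in the interior of $\Theta$. Draw $y_0$ uniformly from $B_0$, and set $y_k=y_0+3Kkr\zeta$ for $k\in[K]$. These points lie in $\Theta$ because $K^2r$ is small.

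Define $f_k(x)=\Phi(x-y_k)$ for $x\in X$. These functions have disjoint supports, and each has maximum $1$ because $X$ is an $r$-cover. They all vanish outside $A=X\cap B(y_0,4K^2r)$. We have $|A|\lesssim K^{2d}$, and the set $U$ of Lemma 5.3 lies in $B(y_0,5K^2r)$.

Average over $y_0$, using (15) and $\sum_x\nu(B(x,2r))\le\Delta n$. This gives
$$\mathbb E\,\nu(U)\lesssim n(K^2r)^d,\qquad\mathbb E\,\frac1K\sum_k\mathcal D(f_k)\lesssim\frac{nr^d}{\log H}.$$
By Markov's inequality, we can fix $y_0$ so that both quantities are at most three times these bounds.

By (14), Lemma 5.3 then requires at most $K^{C_2}$ candidates, where $C_2$ does not depend on $c_0$. Choose $c_0\le1/C_2$, so that $K^{C_2}\le m$. The lemma gives a strategy with expected loss at most $1/40$ on every $f_k/4$. By Lemma 5.4,
$$nr^d\gtrsim\log H\cdot\log K.$$
Since $r\asymp\varepsilon$ and $\log K\asymp\log\bar m$, this is the claimed bound. ∎

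### A.3 Lower Bound for $d=1$

Take $\Theta=[0,1]$, and fix a lottery of size $n$ that guarantees regret $\varepsilon$ for $m$ candidates. Put
$$k=\min\{n,\lfloor(m-1)/2\rfloor\},\qquad b=\frac1{16n}.$$
Place candidates at $j/(2k)$ for $j=0,\dots,2k$. Draw $a$ uniformly from $[\frac1{8k},\frac3{8k}]$, and draw independent fair signs $\xi_1,\dots,\xi_{2k}$. Set $q_0=0$ and
$$q_j-q_{j-1}=\begin{cases}-a+b\xi_j,&j\le k,\\ a+b\xi_j,&j>k.\end{cases}$$
The qualities decrease up to candidate $k$ and increase afterwards.

Consecutive qualities differ by less than $1/(2k)$. An expert in the $j$-th gap therefore votes for one of its endpoints. Her choice depends on which side she lies of the threshold
$$\frac{2j-1}{4k}-\frac{q_j-q_{j-1}}2.$$

Call $\xi_j$ *exposed* if some expert lies in the closed interval between the two possible values of this threshold. The interval lies inside the gap and has length $b$. Its center is uniform on an interval of length $1/(8k)$. So the expected number of exposed signs is at most $n\cdot8kb=k/2$. Given $a$ and $\omega$, the exposed set is fixed, and the votes depend only on the exposed signs.

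Let $\sigma=1$ if the selected index exceeds $k$, and let $\sigma=-1$ otherwise. Put $Z=q_{2k}-q_0=b\sum_j\xi_j$. The selected candidate is no better than the extreme candidate on her side, so the regret is at least $(|Z|-\sigma Z)/2$.

Unexposed signs are conditionally independent of $\sigma$. By Cauchy–Schwarz, $\mathbb E[\sigma Z]\le b\sqrt{k/2}$. By Hölder's inequality,
$$\mathbb E|Z|\ge\frac{(\mathbb EZ^2)^{3/2}}{(\mathbb EZ^4)^{1/2}}\ge b\sqrt{2k/3}.$$
Hence $\varepsilon\gtrsim\sqrt k/n$. By the choice of $k$, this gives $n\gtrsim\min\{\varepsilon^{-2},\sqrt m/\varepsilon\}=n_1(m,\varepsilon)$. ∎

## B Proof Omitted From Section 3

*Proof of Lemma 3.4.* Implied constants depend only on $\lambda$. Let $G=(X,w)$ be an $r$-network, and let $X'$ be an $(r/6)$-net. If $|X'|=1$, then any two points form an $(r/2)$-network with cover time $1$, and we are done.

Otherwise, join the points of $X'$ at distance at most $r/2$. Call a new edge *near* $x\in X$ if one of its endpoints is within $2r$ of $x$. Give each new edge the weight $\sum w_x$, summed over all $x$ that it is near. This defines an $(r/2)$-network $G'$, whose parameters we mark with primes. By doubling, each $x$ has $O(1)$ near edges, so $W'\lesssim W$.

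Choose maps $p:X\to X'$ and $s:X'\to X$ that move points by at most $r/6$ and $r$, respectively. Subdivide geodesics into pieces of length at most $r/6$ and round the subdivision points to $X'$. This gives the following paths in $G'$, each with at most $8$ edges:

- for each edge $\{x,z\}$ of $G$, a path from $p(x)$ to $p(z)$ whose edges are near $x$;
- for each $y\in X'$, a path from $y$ to $p(s(y))$ whose edges are near $s(y)$.

By Cauchy–Schwarz along these paths, every $f:X'\to\mathbb R$ satisfies
$$\mathcal E(f\circ p)\le8\,\mathcal E'(f),\qquad w_{s(y)}\big(f(y)-f(p(s(y)))\big)^2\le8\,\mathcal E'(f).$$
The definition of resistance now gives, for $y\ne y'$,
$$R'(y,y')\lesssim R(s(y),s(y'))+\frac1{w_{s(y)}}+\frac1{w_{s(y')}}.$$

Let $(N_y)_{y\in X'}$ be independent standard Gaussians, independent of $\eta$. Apply the Sudakov–Fernique inequality to compare $\eta'$ with the process $\eta_{s(y)}+N_y/\sqrt{w_{s(y)}}$. We obtain
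$$M'\lesssim M+\mathbb E\max_{y\in X'}\frac{(N_y)_+}{\sqrt{w_{s(y)}}}.$$

By doubling, $X'$ splits into $O(1)$ classes on each of which $s$ is injective. The last expectation is therefore at most a constant times $\mathbb E\max_{x\in X}(\tilde N_x)_+/\sqrt{w_x}$, for independent standard Gaussians $(\tilde N_x)_{x\in X}$.

By (1), $1/w_x+1/w_z\le2R(x,z)$ for $x\ne z$. So Sudakov–Fernique gives $\mathbb E\max_x\tilde N_x/\sqrt{w_x}\le\sqrt2M$. Taking positive parts adds at most $(2\pi w_x)^{-1/2}$ for any fixed $x$, which is at most $M$ by (1).

Thus $M'\lesssim M$, and (F4) gives $t_{\rm cov}(G')\lesssim t_{\rm cov}(G)$. Taking the infimum over $G$ proves the lemma. ∎
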